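# Toroidal bordifications of reductive groups over valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coles and Ulirsch attach a toroidal bordification of a reductive group $G$ to a stacky fan in its building, and they identify its skeleton with the support of that fan. Their ground field is algebraically closed, trivially valued and of characteristic zero. We prove both results for split groups over an arbitrary non-Archimedean field, which answers their question about non-constant coefficients.

Our main result is the converse. Over an algebraically closed valued field of any characteristic, a normal separated equivariant bordification of $G$ comes from a stacky fan if and only if its orbits are affine. Over an arbitrary field or a complete discrete valuation ring, the algebraic spaces with this property are classified by Galois-stable fans.

## Introduction

Let $K$ be a field with a possibly trivial valuation $v\colon K^\times\to\mathbb R$. Write $\Gamma$ for its value group, $R$ for its valuation ring and $k$ for its residue field. The tropical geometry of a split torus $T$ over $K$ rests on three facts.

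1. An admissible fan in the cone over $T^{\mathrm{trop}}$ defines a toric scheme over $R$.
2. Every normal toric $R$-scheme of finite type arises in this way [KKMS, GuSo].
3. The tropicalization map is the retraction onto the skeleton of such a scheme.

Which of these survive when $T$ is replaced by a reductive group?

For $K$ algebraically closed, trivially valued and of characteristic zero, Coles and Ulirsch give versions of the first and third facts [CU, Theorems A and B]. They ask what happens over valuation rings. In this article we establish versions of all three facts over valuation rings, in every characteristic.

Unless stated otherwise, $\mathcal G$ is a split reductive group scheme over $R$ with generic fibre $G$.

### Extended buildings and toroidal bordifications

A *bordification* of $G$ is a normal algebraic stack $\mathcal X$ with finite diagonal, flat and locally of finite type over $R$, together with a dense open immersion $G\hookrightarrow\mathcal X$ such that right multiplication extends to an action of $\mathcal G$. Morphisms of bordifications are required to restrict to the identity on $G$.

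For a geometric point $x$ of $[\mathcal X/\mathcal G]$, let $H_x$ be its automorphism group and $H_x^\circ$ the reduced identity component. We say that $\mathcal X$ has *affine orbits* if every $H_x^\circ$ is reductive. By the Matsushima–Richardson criterion [Ri], this means precisely that the coarse space of every orbit is affine. The condition is automatic when $G$ is a torus.

In Section 1 we realize the cone $\mathcal C(G)$ over the extended Bruhat–Tits building $\mathcal B(G)$ as a set of valuations on $K(G)$. A *stacky fan* $(\Delta,\Phi)$ consists of a fan $\Delta$ in $\mathcal C(G)$ and compatible finite-index enlargements $\Lambda_\sigma\subseteq\widetilde\Lambda_\sigma$ of the groups of integral linear functions on its cones.

A *test point* is a point $p\in G(L)$, where $L\supseteq K$ carries a real valuation that restricts to $cv$ for some $c\geq0$. We write $L^\circ$ for the valuation ring of $L$. Multiplying $p$ by the Gauss point of $\mathcal G$ gives a valuation $\mathbf q(p)$ on $K(G)$.

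**Theorem A.** *Every stacky fan $(\Delta,\Phi)$ in $\mathcal C(G)$ defines a bordification $\mathcal X=\mathcal X(\Delta,\Phi)$. It is a tame stack whose coarse space is a scheme $X(\Delta)$, and it has the following properties.*

*(i) The embedding $G\hookrightarrow\mathcal X$ is toroidal. That is, smooth-locally it is the pullback of the torus under a smooth morphism to a toric $R$-scheme.*

*(ii) The toroidal strata are the $\mathcal G$-orbits in the fibres over $\operatorname{Spec}R$. They are affine, and they correspond bijectively to the cones of $\Delta$, reversing the order.*

*(iii) The inertia group along the stratum of $\sigma$ is Cartier dual to $\widetilde\Lambda_\sigma/\Lambda_\sigma$. If $v$ is trivial or discrete, then $\mathcal X$ is regular if and only if each $\sigma$ is generated by a basis of the lattice dual to $\widetilde\Lambda_\sigma$.*

*(iv) A test point $p$ extends to $X(\Delta)(L^\circ)$ if and only if $\mathbf q(p)\in|\Delta|$.*

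*(v) Left translation by $g\in G(K)$ extends to an isomorphism $\mathcal X(\Delta,\Phi)\to\mathcal X(g\Delta,g\Phi)$.*

By (iii), $\mathcal X$ is a Deligne–Mumford stack when $k$ has characteristic zero. Part (iv) with $L=K(\!(t)\!)$ describes the limits of one-parameter subgroups. Thus Theorem A contains [CU, Theorem A].

The idea of gluing the spaces induced from toric embeddings of maximal tori is Mumford's [KKMS, IV.2]. At the end of the same chapter he treats the facets of the Bruhat–Tits building of a semisimple group over a discrete valuation ring; see [BP] for a variant.

### Bordifications with affine orbits

Our main theorem characterizes these stacks intrinsically.

**Theorem B.** *Let $K$ be algebraically closed. A bordification of $G$ has affine orbits if and only if it is isomorphic to $\mathcal X(\Delta,\Phi)$ for some stacky fan, which is then unique.*

*A morphism $\mathcal X(\Delta,\Phi)\to\mathcal X(\Delta',\Phi')$ exists if and only if every $\sigma\in\Delta$ lies in some $\sigma'\in\Delta'$ with $\widetilde\Lambda'_{\sigma'}|_\sigma\subseteq\widetilde\Lambda_\sigma$. Such a morphism is unique up to unique isomorphism.*

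We do not assume that the bordification is toroidal, that it has locally finitely many orbits, that its stabilizers are smooth, that it is tame, or that its coarse space is a scheme. All of this follows. On the other hand, affineness of the orbits cannot be replaced by asking for a toroidal embedding whose strata are orbits (Example 7.1).

For tori, Theorem B includes the classification of Gubler and Soto [GuSo] for algebraically closed $K$, as well as characterizations of toric orbifolds as in [FMN, GM]. Over a field of characteristic zero, the closest earlier result is due to Geraschenko and Satriano [GeSa, Proposition 3.16]. They show that a reductive group acting on an affine variety with a fixed point, a dense free orbit and reductive stabilizers is a torus. From their work we also take the strategy of combining a local structure theorem with Zariski's main theorem. Over a field, Kaveh and Manon [KM] describe toric principal bundles by maps to buildings, and Murphy [Mu] studies affine embeddings of $G$ through one-parameter subgroups.

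In positive and mixed characteristic the groups $H_x$ need not a priori be linearly reductive, so Luna slices are not available. We use flat slices for their subtori, together with a dimension count along boundary divisors (Lemma 5.1).

**Corollary C.** *Let $R$ be any field or complete discrete valuation ring, and let $\mathcal G$ be any reductive $R$-group scheme. Let $\overline R$ be the valuation ring of an algebraic closure $\overline K$. Normalized base change to $\overline R$ induces a bijection between*

- *isomorphism classes of bordifications with affine orbits that are algebraic spaces, and*
- *$\operatorname{Aut}(\overline K/K)$-stable fans in $\mathcal C(G_{\overline K})$.*

### Toroidal bordifications and tropicalization

Suppose that $K$ is complete. Then $\mathcal B(G)\subseteq G^{\mathrm{an}}$ is Berkovich's embedded building [Be1, §5.4]. Moreover $\mathbf q(p)=p*g_0$, where $g_0$ is the Shilov point of the group $\mathcal G^\beth$ of integral points. As in [CU], put $\mathfrak D=G(K)T^{\mathrm{an}}\mathcal G^\beth$.

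For a fan $\Delta$, put $\Sigma_\Delta=|\Delta|\cap\mathcal B(G)$. Let $\mathfrak D_\Delta\subseteq G^{\mathrm{an}}$ be the set of points that have a reduction in $X(\Delta)$. The toric charts define a retraction $\mathbf p_\Delta$ of $\mathfrak D_\Delta$ onto the toroidal skeleton. Neither depends on $\Phi$.

**Theorem D.** *Let $K$ be complete and let $\Delta$ be a fan in $\mathcal C(G)$.*

*(i) We have $\mathfrak D=\mathbf q^{-1}(\mathcal B(G))$ and $\mathfrak D_\Delta=\mathbf q^{-1}(\Sigma_\Delta)$. The toroidal skeleton is $\Sigma_\Delta$, and $\mathbf p_\Delta=\mathbf q$ on $\mathfrak D_\Delta$. In particular $\mathfrak D_\Delta=\mathfrak D$ when $\Delta$ covers the building.*

*(ii) The map $\mathbf p_\Delta\colon\mathfrak D_\Delta\to\Sigma_\Delta$ is a proper strong deformation retraction for the topologies induced by $G^{\mathrm{an}}$.*

*(iii) Suppose that $K$ is a local field and that $\Delta$ comes from a locally finite subdivision of $\mathcal B(G)$ into polytopes. Then $\mathfrak D$ is a closed analytic domain in $G^{\mathrm{an}}$, and it is the generic fibre of the formal completion of $X(\Delta)$.*

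In the situation of (iii) the comparison map of [CU, Theorem B], which there is a continuous bijection, is therefore an isomorphism. Allowing further stack structure, we also reach non-split groups, including wildly ramified ones.

**Corollary E.** *Let $K$ be complete and discretely valued with perfect residue field, and let $G$ be any connected reductive $K$-group. There are a finite Galois extension $L/K$ with group $\Pi$ and a toroidal bordification $X$ of $G_L$ over $L^\circ$ with the following properties.*

*The quotient $[X/\Pi]$ is a separated Deligne–Mumford stack over $R$ with generic fibre $G$, and left translation by $G(K)$ extends to it. Its skeleton, meaning the image in $G^{\mathrm{an}}$ of the skeleton of $X$, is the extended building of $G$ over $K$ as embedded by Rémy, Thuillier and Werner* [RTW]. *The deformation retraction of Theorem D descends to $K$.*

# Part 1. Extended buildings and toroidal bordifications

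## 1. The cone over the building

### 1.1. Toric schemes

Fix a split maximal torus $\mathcal T\subseteq\mathcal G$ with generic fibre $T$, character lattice $M$ and cocharacter lattice $N$. Put
$$\mathcal A=N_{\mathbb R}\times\mathbb R_{\geq0}v .$$
The second factor is a point if $v$ is trivial. An element $(m,\gamma)\in M\oplus\Gamma$ defines the linear function $(\lambda,cv)\mapsto\langle m,\lambda\rangle+c\gamma$ on $\mathcal A$.

A cone $\sigma\subseteq\mathcal A$ is *admissible* if it contains no line and is cut out by finitely many inequalities $(m,\gamma)\geq0$. Its *vertices* are the vertices of the slice $\sigma\cap(N_{\mathbb R}\times\{v\})$. If $\Gamma$ is dense in $\mathbb R$, we also require the vertices to lie in $N\otimes\Gamma$. This is automatic when $\Gamma$ is divisible.

We use the following facts from [Gu, §§6–7] and [GuSo]. The scheme
$$U_\sigma=\operatorname{Spec}R\big[\,b\chi^m : (m,v(b))\geq0\text{ on }\sigma\,\big]$$
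is normal, flat and of finite type over $R$, and it contains $T$ as a dense open subset. The $\mathcal T$-orbits in its fibres correspond to the faces $\tau$ of $\sigma$, reversing the order. The smallest stable open subset containing the orbit of $\tau$ is $U_\tau$. The stabilizer of that orbit is Cartier dual to the group $(M\oplus\Gamma)|_\tau$ modulo the image of $\Gamma$.

We also recall that a flat $R$-algebra of finite type is finitely presented, and that its spectrum is a noetherian topological space.

### 1.2. Invariant valuations

Let $\Omega=\mathcal T\times\mathcal U^-\times\mathcal U^+\cong\mathcal T\times\mathbb A^d_R$ be the big cell of $\mathcal G$. On it, every $f\in K[G]$ has an expansion $f=\sum b_{m,\nu}\chi^mX^\nu$. For $a=(\lambda,cv)\in\mathcal A$ define a valuation by
$$w_a(f)=\min\{\langle m,\lambda\rangle+c\,v(b_{m,\nu}) : b_{m,\nu}\neq0\}.$$
The map $a\mapsto w_a$ is injective, and we identify $\mathcal A$ with its image. The group $G(K)$ acts on valuations of $K(G)$ by $(gw)(f)=w(f(g\,\cdot))$.

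**Definition 1.1.** Put $\mathcal C(G)=G(K)\cdot\mathcal A$. Let $\mathcal B(G)\subseteq\mathcal C(G)$ be the subset of valuations that extend $v$.

For complete $K$, the set $\mathcal B(G)$ is the image of the extended building under Berkovich's equivariant embedding $\Theta$; see [Be1, §5.4] and [RTW, §2]. For trivial $v$ it is the image of the map $\Theta$ of [CU], and we always understand the building of [CU] in this sense. Until Section 6 we use only Definition 1.1.

Let $p\in G(L)$ be a test point. Let $w_L$ be the Gauss valuation on $L(G)$, given by the minimal valuation of a coefficient on $\Omega$. Its valuation ring is the local ring of $\mathcal G_{L^\circ}$ at the generic point of the special fibre. Hence $w_L$ is invariant under left and right translation by $\mathcal G(L^\circ)$. Define
$$\mathbf q(p)(f)=w_L\big(f(p\,\cdot)\big).$$
This does not change when $L$ is enlarged. For $t\in T(L)$ put $\operatorname{trop}(t)=\big(m\mapsto v_L(\chi^m(t)),\ v_L|_K\big)\in\mathcal A$.

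**Lemma 1.2.** *Let $p\in G(L)$ be a test point.*

*(a) We have $\mathbf q(gph)=g\,\mathbf q(p)$ for $g\in G(K)$ and $h\in\mathcal G(L^\circ)$.*

*(b) We have $\mathbf q(t)=w_{\operatorname{trop}(t)}$ for $t\in T(L)$.*

*(c) We have $\mathbf q(p)(f)\leq v_L(f(p))$ for $f\in K[G]$.*

*(d) Every $w\in\mathcal C(G)$ has the form $\mathbf q(gt)$ with $v_L(L^\times)=\mathbb R$. It is invariant under right translation by $\mathcal G(R)$.*

*Proof.* Part (a) follows from the left invariance of $w_L$. Part (b) follows from $f(t\,\cdot)=\sum b_{m,\nu}\chi^m(t)\chi^mX^\nu$. For (c), note that $f(p)$ is a sum of coefficients of $f(p\,\cdot)$. Part (d) follows from (a), (b) and the right invariance of $w_L$. ∎

## 2. Stacky fans in the building

A *cone* in $\mathcal C(G)$ is a subset $\sigma=g\sigma_0$, where $g\in G(K)$ and $\sigma_0\subseteq\mathcal A$ is admissible. Let $\Lambda_\sigma$ be the group of functions on $\sigma$ obtained by transporting $(M\oplus\Gamma)|_{\sigma_0}$.

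**Lemma 2.1.** *For $0\neq f\in K[G]$, the function $w\mapsto w(f)$ is concave on $\sigma$. The group $\Lambda_\sigma$, the linear structure of $\sigma$ and its faces depend only on the set $\sigma$. If $\sigma\subseteq\sigma'$ are cones, then $\Lambda_{\sigma'}|_\sigma\subseteq\Lambda_\sigma$.*

*Proof.* Let $F_\sigma$ be the set of all functions $w\mapsto w(f)$ on $\sigma$. By the formula for $w_a$, each of them is a minimum of finitely many elements of $\Lambda_\sigma$, and so is concave.

Since $K[G]\to K[T]$ is surjective, every $m\in M$ is the weight of an eigenfunction for left translation by $T$. Rescaling such eigenfunctions shows that $\Lambda_\sigma\subseteq F_\sigma$.

Conversely, an element of $F_\sigma\cap(-F_\sigma)$ is linear. A linear function that is a finite minimum of linear functions equals one of them. Hence $\Lambda_\sigma=F_\sigma\cap(-F_\sigma)$. This description is intrinsic and compatible with restriction. Finally, the evaluation map $\sigma\to\operatorname{Hom}(\Lambda_\sigma,\mathbb R)$ is linear and injective, so it determines the linear structure. ∎

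**Definition 2.2.** A *fan* is a non-empty set $\Delta$ of cones that is closed under taking faces and in which any two cones meet in a common face.

A *stacky cone* is a cone $\sigma$ together with a group $\widetilde\Lambda_\sigma$ of linear functions on $\sigma$ that contains $\Lambda_\sigma$ with finite index. If $\Gamma$ is dense, we require these functions to take values in $\Gamma$ at the vertices.

A *stacky fan* is a fan with a family $\Phi=(\widetilde\Lambda_\sigma)_{\sigma\in\Delta}$ of such groups, satisfying $\widetilde\Lambda_\sigma|_\tau=\widetilde\Lambda_\tau$ for every face $\tau$ of $\sigma$.

For trivial $v$, passing to non-negative functions turns the inclusions $\Lambda_\sigma\subseteq\widetilde\Lambda_\sigma$ into the Kummer homomorphisms of [CU].

## 3. Toroidal bordifications of reductive groups

### 3.1. The coarse space

For a cone $\sigma$ put
$$\mathcal O_\sigma=\{f\in K[G] : w(f)\geq0\text{ for all }w\in\sigma\},\qquad X_\sigma=\operatorname{Spec}\mathcal O_\sigma .$$
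Left translation by $g$ extends to an isomorphism $X_\sigma\to X_{g\sigma}$.

**Lemma 3.1.** *If $\sigma\subseteq\mathcal A$, then $X_\sigma=U_\sigma\times^{\mathcal T}\mathcal G$. This scheme is covered by open charts $U_\sigma\times\mathbb A^d$, indexed by representatives $n\in\mathcal G(R)$ of the Weyl group. In the chart of $n$, the pair $(t,x)$ is the point $txn$ of $G$.*

*Proof.* The map $\mathcal G\to\mathcal T\backslash\mathcal G$ is a torsor over an affine scheme, and the translates $\Omega n$ cover $\mathcal G$. So $U_\sigma\times^{\mathcal T}\mathcal G$ is affine and is covered by the stated charts. A function $f\in K[G]$ is regular on the chart of $n$ if and only if $w(f(\cdot\,n))\geq0$ for all $w\in\sigma$. By Lemma 1.2(d) this says that $f\in\mathcal O_\sigma$. ∎

**Lemma 3.2.** *A test point $p$ lies in $X_\sigma(L^\circ)$ if and only if $\mathbf q(p)\in\sigma$. In that case $p\in G(K)T(L)\mathcal G(L^\circ)$. Consequently*
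$$\sigma=\{w\in\mathcal C(G) : w\geq0\text{ on }\mathcal O_\sigma\}.\tag{1}$$

*Proof.* If $\mathbf q(p)\in\sigma$, then $p\in X_\sigma(L^\circ)$ by Lemma 1.2(c).

For the converse we may assume that $\sigma\subseteq\mathcal A$. As $L^\circ$ is local, the point $p$ lies in a single chart. Thus $p=txn$ with $\operatorname{trop}(t)\in\sigma$ and $xn\in\mathcal G(L^\circ)$. Then $\mathbf q(p)=w_{\operatorname{trop}(t)}\in\sigma$.

Formula (1) now follows from Lemma 1.2(c) and (d). ∎

By Lemma 3.1, a face $\tau$ of $\sigma$ gives an open subscheme $X_\tau\subseteq X_\sigma$, compatibly with intersections of faces. The zero cone gives $G$. So for a fan $\Delta$ the schemes $X_\sigma$ glue to a scheme $X(\Delta)$.

**Proposition 3.3.** *The scheme $X(\Delta)$ is separated.*

*Proof.* Let $\sigma,\sigma'\in\Delta$ and $\tau=\sigma\cap\sigma'$. Let $Z$ be the closure of the diagonal copy of $G$ in $X_\sigma\times_RX_{\sigma'}$. It is integral, affine, flat and of finite type over $R$, and it contains $X_\tau$ as an open subscheme. We must show that $Z=X_\tau$.

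On a flat $R$-scheme of finite type, each point of the special fibre is the reduction of a valued point of any given dense open subset of the generic fibre [Gu, Proposition 4.14]. Apply this to $Z$, and also to $Z_K$ with the trivial valuation on $K$. We find that each $z\in Z$ is the reduction of a test point $p$.

Lemma 3.2 gives $\mathbf q(p)\in\sigma\cap\sigma'=\tau$, and then $p\in X_\tau(L^\circ)$. Since $Z$ is separated, $z\in X_\tau$. ∎

### 3.2. The stack

We shall repeatedly use the following *rigidity* property; compare [FMN]. Let $\mathcal Y$ be normal and let $\mathcal X$ have finite diagonal. Then an isomorphism between two morphisms $\mathcal Y\to\mathcal X$ over a dense open substack extends uniquely to $\mathcal Y$. Indeed, it is a rational section of a finite morphism to $\mathcal Y$.

In particular, morphisms of bordifications are unique and equivariant, and they satisfy all cocycle conditions.

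The next construction is a version of the usual quotient presentation of toric stacks [BCS]. Let $(\sigma,\widetilde\Lambda_\sigma)$ be a stacky cone, and choose $\ell_1,\dots,\ell_r\in\widetilde\Lambda_\sigma$ that generate $\widetilde\Lambda_\sigma/\Lambda_\sigma$. Put $\widehat{\mathcal G}=\mathcal G\times\mathbb G_m^r$. Then $\mathcal C(\widehat G)=\mathcal C(G)\times\mathbb R^r$, where
$$(w,y)\Big(\sum f_\nu z^\nu\Big)=\min_\nu\big(w(f_\nu)+\nu\cdot y\big).$$
The graph $\widehat\sigma$ of $(\ell_1,\dots,\ell_r)$ is a cone in $\mathcal C(\widehat G)$ with $\Lambda_{\widehat\sigma}=\widetilde\Lambda_\sigma$. We define
$$\mathcal X_\sigma=[X_{\widehat\sigma}/\mathbb G_m^r].$$

**Lemma 3.4.** *The stack $\mathcal X_\sigma$ is a tame bordification of $G$ with coarse space $X_\sigma$. It does not depend on the choice of the $\ell_i$. For a face $\tau$, the preimage of $X_\tau$ is $\mathcal X_\tau$.*

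*Proof.* Choose $e\geq1$ with $e\ell_i\in\Lambda_\sigma$ for all $i$, and let $\sigma^e$ be the graph of $(e\ell_1,\dots,e\ell_r)$. After translating $\sigma$ into $\mathcal A$, a monomial change of coordinates gives $U_{\sigma^e}\cong U_\sigma\times\mathbb G_m^r$. So $X_{\sigma^e}\to X_\sigma$ is a $\mathbb G_m^r$-torsor.

The substitution $z\mapsto z^e$ identifies $\mathcal O_{\sigma^e}$ with the ring of $\mu_e^r$-invariants of $\mathcal O_{\widehat\sigma}$, over which $\mathcal O_{\widehat\sigma}$ is finite. Let $V\subseteq X_\sigma$ be an open set that trivializes the torsor. Over $V$ we then have $\mathcal X_\sigma=[V'/\mu_e^r]$, with $V'\to V$ finite and $V'/\mu_e^r=V$. This proves the first assertion.

Adding a further $\ell_{r+1}\in\widetilde\Lambda_\sigma=\Lambda_{\widehat\sigma}$ replaces $X_{\widehat\sigma}$ by a $\mathbb G_m$-torsor over it, and so does not change the quotient. Two choices can therefore be compared by concatenating them.

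Finally, the preimage of $X_\tau$ in $X_{\widehat\sigma}$ is $X_{\widehat\tau}$, and the $\ell_i|_\tau$ generate $\widetilde\Lambda_\tau/\Lambda_\tau$. ∎

*Proof of Theorem A.* By Lemma 3.4 and rigidity, the $\mathcal X_\sigma$ glue to a tame stack $\mathcal X(\Delta,\Phi)$ over $X(\Delta)$. It has finite diagonal by Proposition 3.3.

Translate $\sigma$ into $\mathcal A$. Lemma 3.1 for $\widehat{\mathcal G}$ then gives smooth charts $U_{\widehat\sigma}\times\mathbb A^d$ and an isomorphism
$$[\mathcal X_\sigma/\mathcal G]=[U_{\widehat\sigma}/(\mathcal T\times\mathbb G_m^r)].$$
This proves (i) and (ii).

The stabilizer of the closed orbit of $U_{\widehat\sigma}$ is dual to $\widetilde\Lambda_\sigma$ modulo $\Gamma$. Its intersection with $\mathbb G_m^r$ is therefore dual to $\widetilde\Lambda_\sigma/\Lambda_\sigma$. The regularity criterion is the one for $U_{\widehat\sigma}$ in [KKMS, I.1 and IV.3]. This proves (iii).

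Part (iv) is Lemma 3.2, and (v) holds by construction. ∎

**Proposition 3.5.** *For algebraically closed $K$, the criterion for morphisms in Theorem B holds. In particular, $\mathcal X(\Delta,\Phi)$ determines $(\Delta,\Phi)$.*

*Proof.* Suppose that $\sigma\subseteq\sigma'$ and $\widetilde\Lambda'_{\sigma'}|_\sigma\subseteq\widetilde\Lambda_\sigma$. Choose the functions $\ell_i$ for $\sigma$ so that they include the restrictions of those for $\sigma'$. Projection induces $X_{\widehat\sigma}\to X_{\widehat{\sigma}'}$ and hence $\mathcal X_\sigma\to\mathcal X_{\sigma'}$. These morphisms glue by rigidity.

Conversely, a morphism of bordifications is equivariant. It maps the closed orbit of $\mathcal X_\sigma$ into some $\mathcal X_{\sigma'}$, and therefore maps all of $\mathcal X_\sigma$ into $\mathcal X_{\sigma'}$. Thus $\mathcal O_{\sigma'}\subseteq\mathcal O_\sigma$, and (1) gives $\sigma\subseteq\sigma'$.

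By Lemma 2.1, the group $\Lambda''=\widetilde\Lambda_\sigma+\widetilde\Lambda'_{\sigma'}|_\sigma$ defines a stacky structure on $\sigma$. Let $\mathcal X''$ be its stack, presented by concatenating the two lists of functions. The morphism $\mathcal X''\to\mathcal X_\sigma\times\mathcal X_{\sigma'}$ is injective on inertia groups. By rigidity its second component factors through the first. So $\mathcal X''\to\mathcal X_\sigma$ is injective on inertia groups. Theorem A(iii) now gives $[\Lambda'':\Lambda_\sigma]\leq[\widetilde\Lambda_\sigma:\Lambda_\sigma]$, whence $\Lambda''=\widetilde\Lambda_\sigma$. ∎

# Part 2. Bordifications with affine orbits

Throughout this part $K$ is algebraically closed, $\mathcal X$ is a bordification, and $\mathcal Q=[\mathcal X/\mathcal G]$. The stack $\mathcal Q$ is normal, has affine diagonal, and contains $\operatorname{Spec}K$ as a dense open substack. We call a point $x\in\mathcal Q(k)$ *toral* if $H_x^\circ$ is a torus.

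## 4. Slices for tori

We use the following case of the local structure theorem of Alper, Hall, Halpern-Leistner and Rydh. It has no noetherian hypothesis.

**Theorem 4.1** ([AHHR, Theorem 1.4]). *Let $\mathcal Q$ be a quasi-separated algebraic stack with affine stabilizers, and let $S$ be a split torus over a field. Let $f_0$ be a syntomic morphism from $BS$ to a residual gerbe of $\mathcal Q$. Then there is a syntomic morphism $[Z/\mathrm{GL}_n]\to\mathcal Q$, with $Z$ affine, whose base change to that gerbe is $f_0$.*

**Lemma 4.2.** *Let a split $R$-torus $\mathcal S$ act on an affine scheme $Y$, and let $\phi\colon[Y/\mathcal S]\to\mathcal Q$ be a morphism. If $\phi$ is injective on the stabilizer at $y\in Y$, then it is injective on the stabilizer at every generization $\eta$ of $y$.*

*Proof.* The kernels form a closed subgroup scheme $J\subseteq\mathcal S\times Y$. The fibre $J_\eta$ is given by a quotient of the character group, so it is the base change of a flat diagonalizable subgroup $\mu\subseteq\mathcal S$. Let $C$ be the reduced closure of $\eta$. By flatness, $J$ contains $\mu\times C$. Since $y\in C$, the group $\mu$ is trivial. ∎

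**Lemma 4.3.** *Let $x\in\mathcal Q(k)$, let $S\subseteq H_x$ be a torus, and let $\mathcal S$ be the split $R$-torus lifting $S$. There are an integral affine $\mathcal S$-scheme $Y$, flat and of finite type over $R$, a fixed point $y\in Y(k)$, and a dominant morphism $[Y/\mathcal S]\to\mathcal Q$ such that:*

*(a) the morphism induces $BS\to BH_x$ at $y$, and $y$ is isolated in the preimage of $x$;*

*(b) $\dim Y_K\leq\dim H_x$;*

*(c) $\mathcal S$ acts with trivial generic stabilizer.*

*Proof.* After shrinking $\mathcal Q$ we may assume that $x$ is closed. Write $H=H_x$. The morphism $BS\to BH$ is syntomic, because the homogeneous space $H/S$ is a local complete intersection. Theorem 4.1 gives a flat morphism $Z\to\mathcal Q$, locally of finite presentation, under which the preimage of $BH$ is a closed orbit $O\cong\mathrm{GL}_{n,k}/S$. Let $y$ be its base point. Diagonalizing $S\subseteq\mathrm{GL}_{n,k}$, we lift it to $\mathcal S\subseteq\mathrm{GL}_{n,R}$.

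The ideal of $y$ in $\mathcal O(Z)$ is $\mathcal S$-stable. So it contains eigenfunctions $f_1,\dots,f_e$ that restrict to a regular system of parameters of the smooth variety $O$ at $y$. Let $Y'\subseteq Z$ be their zero scheme.

The fibre of $Z\to\mathcal Q$ over $x$ is an $H$-torsor over $O$. Hence the $f_i$ form a regular sequence on this fibre at the points above $y$. Apply the slicing criterion [EGA, IV, 11.3.8] over a smooth chart of $\mathcal Q$. It shows that $Y'\to\mathcal Q$ is flat at $y$, of relative dimension $\dim H$.

Let $Y$ be an irreducible component of $Y'$ through $y$, with its reduced structure. It is $\mathcal S$-stable, since the minimal primes of a ring graded by a lattice are homogeneous. By flatness it dominates $\mathcal Q$, and so it is flat over $R$.

Part (a) holds by construction. Part (b) is upper semicontinuity of the fibre dimension. Part (c) follows from Lemma 4.2, because $\mathcal Q$ has trivial generic stabilizer. ∎

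**Proposition 4.4.** *Every toral point $x$ has an open neighbourhood in $\mathcal Q$ whose preimage in $\mathcal X$ is isomorphic, as a bordification, to $\mathcal X_\sigma$ for some stacky cone.*

*Proof.* **Step 1: a toric chart of $\mathcal Q$.** Apply Lemma 4.3 with $S=H_x^\circ$. By (b) and (c), $Y_K$ contains a dense free orbit, which we identify with $\mathcal S_K$. Thus $\mathcal O(Y)$ is generated over $R$ by finitely many monomials $b_i\chi^{m_i}$.

The inequalities $(m_i,v(b_i))\geq0$ define an admissible cone $\tau$ for $\mathcal S$. By linear programming duality, every monomial that is non-negative on $\tau$ has a power in $\mathcal O(Y)$. Hence $U_\tau\to Y$ is the normalization, and it is finite. A point $u$ over $y$ is fixed by $\mathcal S$, so it is the unique closed orbit of $U_\tau$. In particular, the only stable open neighbourhood of $u$ is $U_\tau$.

Consider $\psi\colon[U_\tau/\mathcal S]\to\mathcal Q$. It has the following properties.

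- It is representable, by Lemma 4.2 applied to the generic points of the orbits.
- It is affine. Indeed, let $V\to\mathcal Q$ be a morphism with $V$ affine. Then $U_\tau\times_{\mathcal Q}V$ is affine with a free $\mathcal S$-action, so its quotient is affine [SGA3, VIII, 5.1].
- It is quasi-finite at $u$, by (a) and the finiteness of $H_x/S$. Hence it is quasi-finite everywhere.
- It is birational, since both sides have generic point $\operatorname{Spec}K$.

As $\mathcal Q$ is normal, Zariski's main theorem shows that $\psi$ is an open immersion.

**Step 2: the torsor.** The preimage of this open substack in $\mathcal X$ is $[P/\mathcal S]$, where $P\to U_\tau$ is an $\mathcal S$-equivariant $\mathcal G$-torsor. Choose $p\in P(k)$ over $u$. Define $\rho\colon S\to\mathcal G_k$ by $sp=p\rho(s)^{-1}$. After changing $p$ we may assume that $\rho$ lands in $\mathcal T_k$. It then lifts uniquely to $\rho\colon\mathcal S\to\mathcal T$.

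The twisted action $s\star p'=sp'\rho(s)$ on the affine scheme $P$ fixes $p$. Choose $\star$-eigenfunctions that restrict to a regular system of parameters of the fibre $P_u$ at $p$. Their zero scheme is étale over $U_\tau$ at $p$. Let $P'$ be the connected component of its étale locus that contains $p$. This is a $\star$-stable, normal and integral scheme.

Over the free orbit $\mathcal S_K$, the scheme $P'$ is the product of $\mathcal S_K$ with an étale $K$-scheme. The latter must be a single point. So $P'\to U_\tau$ is étale, separated and birational, and hence an open immersion. Its image is stable and contains $u$, so it is an isomorphism.

This section gives $P\cong U_\tau\times\mathcal G$, with $s(u',h)=(su',\rho(s)^{-1}h)$. In other words,
$$[P/\mathcal S]\cong U_\tau\times^{\mathcal S}\mathcal G .$$
The kernel of $\rho$ is finite, because $\mathcal X$ has finite inertia.

**Step 3: the stacky cone.** Choose an isomorphism $\iota\colon\mathcal S\cong\mathbb G_m^r$. Then $(\rho,\iota)$ embeds $\mathcal S$ in $\mathcal T\times\mathbb G_m^r$. The image $\widehat\sigma$ of $\tau$ is the graph of $r$ linear functions on the cone $\sigma=\rho(\tau)$, each of which has a multiple in $\Lambda_\sigma$. These make $\sigma$ a stacky cone.

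By Lemma 3.1 we have $X_{\widehat\sigma}=U_\tau\times^{\mathcal S}\widehat{\mathcal G}$. Hence $\mathcal X_\sigma\cong[P/\mathcal S]$ equivariantly. On the open orbit this isomorphism is left translation by some $g\in G(K)$. Replacing $\sigma$ by $g\sigma$ finishes the proof. ∎

## 5. Reductive stabilizers and the classification

**Lemma 5.1.** *Let a smooth connected affine $k$-group $G_0$ act on a smooth variety $V$, and let $D\subseteq V$ be a smooth stable prime divisor. Suppose that $V\setminus D$ is a single orbit, and that the reduced identity components of its stabilizers are tori. Suppose also that these components are reductive at all points of $D$. Then they are tori at general points of $D$.*

*Proof.* The extension $k(D)/k(D)^{G_0}$ is separable. By Rosenlicht's theorem [Ro], after removing a proper closed stable subset of $D$ there is therefore a smooth invariant morphism $D\to B$ whose fibres are the orbits.

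Let $x\in D(k)$. Let $H$ be the reduced identity component of its stabilizer, and let $S\subseteq H$ be a maximal torus. The group $H$ acts on the line $T_xV/T_xD$ by a character. Let $S_1$ be the largest subtorus of $S$ in its kernel. It contains the images of all coroots of $H$. So no root of $H$ vanishes on $S_1$, and $Z_H(S_1)=S$.

Put $C=Z_{G_0}(S_1)$. Let $F$ be the component through $x$ of the fixed locus $V^{S_1}$. It is smooth, with tangent space $(T_xV)^{S_1}$ at $x$.

The torus $S_1$ acts trivially on $T_xV/T_xD$ and on $T_xD/T_x(xG_0)$. It also fixes the orbit $xC\subseteq xG_0$ pointwise, and this orbit has dimension $\dim C-\dim S$. Since taking $S_1$-invariants is exact, we obtain $F\not\subseteq D$ and
$$\dim F\geq(\dim C-\dim S)+\dim B+1.\tag{2}$$

Choose $x'\in F\setminus D$, and let $H'$ be its reduced stabilizer. The identity component $S'$ of $H'$ is a torus containing $S_1$, so $S'\subseteq C$. The orbit of $x'$ is equivariantly homeomorphic to $H'\backslash G_0$. At the base point of the latter, the fixed locus of $S_1$ has tangent space $\operatorname{Lie}C/\operatorname{Lie}S'$. Hence $\dim F\leq\dim C-\dim S'$. Together with (2) this gives
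$$\dim S\geq\dim S'+\dim B+1 .$$
On the other hand,
$$\dim G_0-\dim S'=\dim V=1+\dim B+\dim G_0-\dim H .$$
Thus $\dim S\geq\dim H$, and $H=S$. ∎

**Proposition 5.2.** *If $\mathcal X$ has affine orbits, then every point of $\mathcal Q(k)$ is toral.*

*Proof.* We may assume that $\mathcal Q$ is quasi-compact. By Proposition 4.4 and Theorem A, the toral points form an open subset of the noetherian stack $\mathcal Q_k$, and there are only finitely many of them. Suppose that the complement is non-empty, and let $\mathcal D$ be one of its irreducible components.

**Step 1: $\mathcal D$ lies in the closure of a toral point.** Choose $x\in\mathcal D(k)$ general, so that:

- $x$ lies in no other component of the non-toral locus;
- $\dim H_x$ is minimal on $\mathcal D$;
- whenever the closure of a toral point contains $x$, it contains $\mathcal D$.

The group $H_x^\circ$ is reductive and non-trivial, so it contains a torus $S\cong\mathbb G_m$. Take $Y$ and $y$ as in Lemma 4.3. By part (c) of that lemma, the generic fibre of $Y\to\operatorname{Spec}\mathcal O(Y)^{\mathcal S}$ has positive dimension. By semicontinuity [EGA, IV, 13.1.3], so does the fibre through $y$.

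This fibre is an affine $k$-scheme without non-constant $S$-invariants. Hence $y$ is its only closed orbit, and it contains a $k$-point $y'\neq y$ with $y\in\overline{Sy'}$.

The image $x'\in\mathcal Q(k)$ of $y'$ specializes to $x$. It differs from $x$ by Lemma 4.3(a). Therefore $\dim H_{x'}<\dim H_x$. By the choice of $x$, the point $x'$ is toral and its closure contains $\mathcal D$.

**Step 2: reduction to a divisor.** Among the toral points whose closure contains $\mathcal D$, choose one with minimal closure. Let $V_0$ be the coarse space [KeMo] of the corresponding reduced orbit closure in $\mathcal X_k$. It is a separated integral algebraic space of finite type over $k$ with an action of $\mathcal G_k$. The reduced identity components of its stabilizers are quotients of the corresponding groups $H^\circ$ by finite subgroups.

The open orbit of $V_0$ is affine, so its complement has pure codimension one [EGA, IV, 21.12.7]. Let $E$ be a component of the complement that contains the locus corresponding to $\mathcal D$. If $E$ met the toral locus, it would be the closure of a smaller toral orbit. This contradicts minimality. So $E$ is exactly the locus corresponding to $\mathcal D$.

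Normalize $V_0$ and choose a prime divisor $D$ over $E$. Normalization is finite, so it does not change the reduced identity components of the stabilizers. Now remove the other boundary divisors, the singular loci of the ambient space and of $D$, and the non-schematic locus. The last has codimension at least two [St, Tag 0ADD].

Lemma 5.1 applies to what remains. It shows that general points of $\mathcal D$ are toral, a contradiction. ∎

*Proof of Theorem B.* By Theorem A and Proposition 3.5, it remains to show that a bordification $\mathcal X$ with affine orbits comes from a stacky fan.

Apply Propositions 5.2 and 4.4 to $\mathcal X$. Apply them also to $\mathcal X_K$, with the trivial valuation on $K$. The cones arising in the second case are the cones of $\mathcal C(G)$ on which $c=0$. It follows that $\mathcal X$ is covered by open bordifications of the form $\mathcal X_\sigma$.

Let $(\Delta,\Phi)$ be the set of all stacky cones for which $\mathcal X_\sigma$ is open in $\mathcal X$. It is closed under taking faces.

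Let $\sigma,\sigma'\in\Delta$. The intersection $\mathcal X_\sigma\cap\mathcal X_{\sigma'}$ is the union of the smallest stable open neighbourhoods of its orbits. Each such neighbourhood is $\mathcal X_\tau$ for a face $\tau$ of $\sigma$, and also $\mathcal X_{\tau'}$ for a face $\tau'$ of $\sigma'$. By Proposition 3.5, $\tau=\tau'$ as stacky cones. Let $I$ be the set of these common faces.

We claim that $\sigma\cap\sigma'=\bigcup_{\tau\in I}\tau$. Let $w\in\sigma\cap\sigma'$, and write $w=\mathbf q(p)$ with $v_L(L^\times)=\mathbb R$. Choose $z_i\in L^\times$ of valuation $\ell_i(w)$. By Lemma 3.2 we have $(p,z)\in X_{\widehat\sigma}(L^\circ)$, so $p$ extends to $\mathcal X_\sigma(L^\circ)$. Likewise it extends to $\mathcal X_{\sigma'}(L^\circ)$. By rigidity the two extensions agree in $\mathcal X$, so they factor through some $\mathcal X_\tau$ with $\tau\in I$. Then $w\in\tau$, which proves the claim.

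By (1) and the concavity in Lemma 2.1, the set $\sigma\cap\sigma'$ is convex in $\sigma$. A convex union of faces equals one of these faces. Hence $\sigma\cap\sigma'\in I$ and $\mathcal X_\sigma\cap\mathcal X_{\sigma'}=\mathcal X_{\sigma\cap\sigma'}$. So $(\Delta,\Phi)$ is a stacky fan and $\mathcal X=\mathcal X(\Delta,\Phi)$. ∎

# Part 3. Tropicalization and complements

## 6. Toroidal skeletons and tropicalization

Let $K$ be complete. We recall the toroidal retraction in a chart $U_\sigma\times\mathbb A^d$; see [Be2, Th]. An integral point $(t,x)$ with $t\in T^{\mathrm{an}}$ tropicalizes to $a=\operatorname{trop}(t)\in\sigma$. The section sends $a$ to the Gauss point of the unit polydisc over the point $a$ of the toric skeleton. The map $\mathbf p_\Delta$ is the composite of the two. The proof below also shows that it is independent of the chart.

*Proof of Theorem D.* (i) The descriptions of $\mathfrak D_\Delta$ and $\mathfrak D$ follow from Lemmas 1.2 and 3.2, since every point of $\mathcal B(G)$ lies in some cone.

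To compare the retractions we may assume that $\sigma\subseteq\mathcal A$. In the chart of $n$, the section sends $a$ to the valuation $f\mapsto w_a(f(\cdot\,n))$, which equals $w_a$. For an integral point $p=txn$ we therefore have
$$\mathbf p_\Delta(p)=w_{\operatorname{trop}(t)}=\mathbf q(p).$$

(ii) We use Berkovich's homotopy [Be1, §6.1]. Let $z_1,\dots,z_s$ be the coordinates on $\Omega$ given by the root coordinates and the functions $\chi^{e_j}-1$, where $(e_j)$ is a basis of $M$. For $f\in K[G]$ there is $m\in M$ such that
$$\chi^m(h)f(gh)=\sum_\nu a_\nu(g)\,z(h)^\nu$$
is a finite sum with $a_\nu\in K[G]$. For $p\in G^{\mathrm{an}}$ and $r\in[0,1]$ put
$$|f|_{\mathbf h(p,r)}=\max_\nu|a_\nu(p)|\,r^{|\nu|}.$$

This is the seminorm of the point $ph$, where $h$ is the Gauss point of the polydisc of radius $r$ over $\mathcal H(p)$. So $\mathbf h$ is well defined, and the formula shows that it is continuous. We have $\mathbf h(p,0)=p$ and $\mathbf h(p,1)=\mathbf q(p)$.

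Since $h$ is integral, Lemma 1.2(a) gives $\mathbf q(\mathbf h(p,r))=\mathbf q(p)$. Hence $\mathbf h$ preserves $\mathfrak D_\Delta$, and $\mathbf q$ is the identity on its image, which contains $\mathcal B(G)$. The formula is monotone in $r$, so $\mathbf h$ is stationary on $\mathcal B(G)$.

Finally, $|f(p)|\leq|f(\mathbf q(p))|$ for all $f\in K[G]$. So the preimage under $\mathbf q$ of a compact set is closed and bounded in $G^{\mathrm{an}}$, and hence compact.

(iii) For a local field, $\Theta$ is a homeomorphism from the building onto a closed subset of $G^{\mathrm{an}}$ ([Be1, §5.4], [RTW, §2]). So the polytopes $\sigma\cap\mathcal B(G)$ form a locally finite family in $G^{\mathrm{an}}$. The same then holds for their preimages under $\mathbf q$.

Since the polytopes are bounded, $\mathcal O_\sigma\otimes_RK=K[G]$. By Lemma 3.2, these preimages are therefore the affinoid domains $\{|f|\leq1\text{ for all }f\in\mathcal O_\sigma\}$ of $G^{\mathrm{an}}$. They are the generic fibres of the formal completions of the $X_\sigma$. The assertion follows. ∎

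## 7. Non-closed fields, non-split groups, and an example

A valuation-preserving semilinear automorphism of $\mathcal G$ commutes with $\mathbf q$. It maps $\mathcal T$ to a split maximal torus, which is conjugate to $\mathcal T$ under $\mathcal G(R)$. It therefore acts on $\mathcal C(G)$ and permutes the cones. This defines the Galois actions used below.

*Proof of Corollary C.* We use the following principle.

> (P) A rational map from a normal algebraic space to a separated one is a morphism as soon as it becomes one after a finite surjective cover by an integral space.

Indeed, the closure of its graph is then finite and birational over the source.

Let $X$ be a bordification with affine orbits that is an algebraic space. Consider a quasi-compact open subspace of $X$. By the reduced fibre theorem [St, Tag 09IL], its normalized base change to $L^\circ$ has geometrically reduced special fibre and geometrically normal generic fibre for a suitable finite extension $L/K$. It then stays normal under all further extensions.

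Hence the normalization $\overline X$ of $X_{\overline R}$ is finite over $X_{\overline R}$, and it is a bordification with affine orbits. By Theorem B and Theorem A(iii), $\overline X=X(\Delta)$ for a unique fan $\Delta$. By uniqueness, $\Delta$ is stable under $\operatorname{Aut}(\overline K/K)$.

Each cone has finitely many conjugates, and finite stable subfans of $\Delta$ correspond to quasi-compact $\mathcal G$-stable open subspaces of $X$. It therefore suffices to prove bijectivity for finite fans.

Two spaces with the same finite fan have isomorphic normalized base changes to some $L^\circ$. By (P) they are isomorphic.

Conversely, let $\Delta$ be finite and stable. Then $X(\Delta)$ descends to a bordification $Y$ over $L^\circ$, for some finite normal extension $L/K$. The action of $\Pi=\operatorname{Aut}(L/K)$ on $G_L$ extends to $Y$, as this can be checked after the faithfully flat base change to $\overline R$. The quotient $Y/\Pi$ is a normal separated algebraic space with function field $L^\Pi(G)$.

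Choose a power $q$ of the characteristic exponent with $L^\Pi(G)^q\subseteq K(G)$. Let $X$ be the normalization of $(Y/\Pi,\mathcal O^q)$ in $K(G)$. Then $X$ is normal and separated, it contains $G$, and $Y\to X$ is finite. By the Artin–Tate lemma, $X$ is of finite type over $R$. The $\mathcal G$-action extends to $X$ by (P). The orbits are affine because $Y\to X$ is finite. By construction $\overline X=X(\Delta)$. ∎

*Proof of Corollary E.* We use the following facts from Bruhat–Tits theory ([BT], [RTW, §1.3]). For every sufficiently large finite Galois extension $L/K$, the group $G_L$ is split, and the extended building over $K$ embeds $G(K)$-equivariantly in the $\Pi$-fixed part of the extended building over $L$. Each apartment maps onto a rational affine subspace of an apartment, and walls map to rational hyperplanes of that subspace.

Subdivide the building over $K$ into polytopes, using products of facets with the cells of a $G(K)$-invariant tiling of the central factor by lattice parallelepipeds. Choose a vertex $o$ of this subdivision. After enlarging $L$, the point $o$ is special. It then defines a split reductive model $\mathcal G$ of $G_L$ with a semilinear action of $\Pi$.

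The cones over the cells, together with the zero cone, form a $G(K)$-stable fan $\Delta$ in $\mathcal C(G_L)$ that is fixed pointwise by $\Pi$. Put $X=X(\Delta)$. Its generic fibre is $G_L$, because the cells are bounded. The groups $\Pi$ and $G(K)$ act on $X$, and their actions commute. So $[X/\Pi]$ is a stack of the required kind.

By Theorem D its skeleton is the image of $\Sigma_\Delta$ in $G^{\mathrm{an}}=G_L^{\mathrm{an}}/\Pi$. A point $go$ of the building, with $g$ defined over an extension field, is sent to the image of $g*g_0$. This is the embedding of [RTW, §2] with base point $o$.

Finally, $|f|_{\mathbf h(p,r)}$ is the supremum of $|f(ph)|$ over all integral points $h$, in all valued extensions, that are congruent to $1$ modulo the elements of absolute value at most $r$. This description shows that $\mathbf h$ is $\Pi$-equivariant, so it descends. ∎

We do not claim a stacky version of Corollary C. Already for the trivial group, all the stacks $[\operatorname{Spec}L^\circ/\operatorname{Gal}(L/K)]$ are bordifications with the same normalized base change to $\overline R$.

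**Example 7.1.** Let $G=\mathrm{SL}_2$ over a trivially valued algebraically closed field. Let $X$ be the smooth threefold of pairs $([\ell],F)$, where $\ell$ is a non-zero linear form in $x,y$ and $F$ is a non-zero binary cubic divisible by $\ell^2$.

The orbit of $([x],x^2y)$ is open and free. Its complement is a smooth divisor, and it is the single orbit of $([x],x^3)$. So $G\subseteq X$ is an equivariant toroidal embedding whose strata are orbits. However, the stabilizer on the boundary is $\mathbb G_a\rtimes\mu_3$. By Theorem A(ii), $X$ does not come from a fan in the building.
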